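\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Image}}
\newcommand{\Span}{\operatorname{Span}}

\title{A short proof of the normal form theorem\\ for $\gl$-regular Haantjes operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev proved that, near an algebraically generic point, a $\gl$-regular Haantjes operator is a polynomial, with functional coefficients, in an operator that is constant in suitable coordinates. We give a short proof. A Jordan chain of covectors is encoded in one $1$-form with values in truncated polynomials, and a single identity allows us to make this form closed, one coefficient at a time. Real and complex eigenvalues are treated together, and no splitting theorem is needed.
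\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

Let $L$ be an {\it operator}, that is, a smooth field of endomorphisms of the tangent bundle of an open set $U\subseteq\R^n$. Its {\it Nijenhuis} and {\it Haantjes torsions} are the tensors
\begin{align*}
\mathcal N_L(\xi,\eta)&=L^2[\xi,\eta]+[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta],\\
\mathcal H_L(\xi,\eta)&=L^2\mathcal N_L(\xi,\eta)+\mathcal N_L(L\xi,L\eta)-L\,\mathcal N_L(L\xi,\eta)-L\,\mathcal N_L(\xi,L\eta).
\end{align*}
The operator is called {\it Nijenhuis} if $\mathcal N_L=0$ and {\it Haantjes} if $\mathcal H_L=0$. It is {\it $\gl$-regular} if every eigenvalue has exactly one Jordan block. A point $\mathsf p$ is {\it algebraically generic} if the sizes of the Jordan blocks, grouped by eigenvalue, are the same at all points near $\mathsf p$.

A {\it real Toeplitz block} is a matrix
\begin{equation}\label{eq:toeplitz}
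\begin{pmatrix}
g_0&g_1&\dots&g_{m-1}\\
&g_0&\ddots&\vdots\\
&&\ddots&g_1\\
&&&g_0
\end{pmatrix},
\end{equation}
where the $g_j$ are arbitrary smooth real functions of all the variables. A {\it complex Toeplitz block} is obtained by taking smooth complex functions $g_j=u_j+\mathrm i v_j$, with no holomorphy assumed, and replacing each of them by $\left(\begin{smallmatrix}u_j&-v_j\\ v_j&u_j\end{smallmatrix}\right)$.

We give a new proof of the following two statements, which form the main result of A.\,Bolsinov, A.\,Konyaev and V.\,Matveev \cite{BKM}.

\begin{maintheorem}\label{thm:A}
Near an algebraically generic point, every $\gl$-regular Haantjes operator has the form
$$
L=f_0\,\Id+f_1M+\dots+f_{n-1}M^{n-1},
$$
where the $f_i$ are smooth functions and $M$ is an operator whose matrix is constant in some local coordinates. In particular, $M$ is Nijenhuis.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
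Near an algebraically generic point, every $\gl$-regular Haantjes operator admits coordinates in which its matrix is block diagonal with real or complex Toeplitz blocks. Conversely, every operator given by such a matrix is Haantjes.
\end{maintheorem}

\subsection{Motivation}

The two torsions were introduced by A.\,Nijenhuis \cite{Nijenhuis} and J.\,Haantjes \cite{Haantjes} to decide when an operator can be diagonalised by a change of coordinates. Theorem \ref{thm:B} extends Haantjes' criterion for simple real spectrum to Jordan blocks and complex eigenvalues. The related question of when $L$ itself can be made constant is classical, see \cite{Thompson} and the references there. Triangularisation of a Jordan block in dimensions three and four was studied in \cite{BKMsmall}, and the coordinate changes preserving the Toeplitz form are described in \cite{CK}.

The theorem has already been applied to systems of hydrodynamic type $u_t=L(u)u_x$. A.\,Arsie and P.\,Lorenzoni \cite{AL} showed that a $\gl$-regular integrable system has vanishing Haantjes torsion. They then used Theorem \ref{thm:B} to conclude that, near generic points, such a system comes from an $F$-manifold. It is therefore useful to have a proof that can be checked quickly.

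The only earlier proof known to us is that of \cite{BKM}. It has four parts. A Jordan block is first triangularised, by solving the Haantjes relations for the structure functions of a moving frame. An induction then brings it to Toeplitz form. A splitting theorem separates the eigenvalues and controls how each block depends on the remaining variables. Finally, non-real eigenvalues are reduced to the holomorphic case through a study of Haantjes operators on complex manifolds. The last two parts contain results of independent interest, which we neither use nor reprove.

\subsection{Scheme of the proof}

We work on the cotangent bundle, where $L$ acts by $L^*\alpha=\alpha\circ L$, and construct the coordinate functions belonging to one eigenvalue directly on a full neighbourhood in $U$. Nothing is assumed about the other eigenvalues.

\begin{Theorem}\label{thm:one}
Let $L$ be a Haantjes operator. Let $\lambda$ be a smooth function which at every point is an eigenvalue of $L$ of geometric multiplicity $1$ and algebraic multiplicity $m$. Suppose that $\lambda$ is either everywhere real, in which case put $\K=\R$, or nowhere real, in which case put $\K=\C$. Then locally there are smooth $\K$-valued functions $z_0,\dots,z_{m-1}$ with linearly independent differentials, and smooth $\K$-valued functions $g_0=\lambda,g_1,\dots,g_{m-1}$, such that
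\begin{equation}\label{eq:rows}
L^*\dd z_k=g_0\,\dd z_k+g_1\,\dd z_{k-1}+\dots+g_k\,\dd z_0,\qquad k=0,\dots,m-1.
\end{equation}
\end{Theorem}

Over the algebra $A=\K[t]/(t^m)$, relations \eqref{eq:rows} become the single equation $L^*\omega=g\,\omega$ for $\omega=\sum t^k\dd z_k$ and $g=\sum g_kt^k$. So we are looking for a closed $A$-valued eigenform of $L$. In Section \ref{sect:prelim} we compute the Haantjes torsion on any such eigenform, closed or not. In Section \ref{sect:one} we use the resulting identity to make the coefficients of $\omega$ exact one after another. Theorems \ref{thm:A} and \ref{thm:B} follow by linear algebra in Section \ref{sect:main}. As in \cite{BKM}, the analytic input consists of the Frobenius and Newlander--Nirenberg theorems.

Several ideas have precedents. Normalising one order at a time, with the freedom to replace $L$ by a polynomial in $L$, is the strategy of \cite[Section 3.2]{BKM}; our substitutions in $t$ play the part of those replacements. Lemma \ref{lem:identity} is a compact form of the expression for $\mathcal H_L$ on $1$-forms in \cite[Section 2]{BKM}, and is close in spirit to the identities of O.\,Bogoyavlenskij \cite{Bog}. One-forms depending polynomially on a parameter are familiar from Veronese webs \cite{GZ}. The use of the derivative of the characteristic polynomial in Section \ref{subsec:first} is a variant of the argument behind Jacobson's lemma on commutators \cite{Jacobson}.

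\section{Preliminaries: an identity and the Frobenius theorem}\label{sect:prelim}

Let $\K=\R$ or $\C$ and $A=\K[t]/(t^m)$. All tensors, including $A$-valued forms, are extended $A$-multilinearly to $TU\otimes_\R A$.

\begin{Lemma}\label{lem:identity}
Let $L$ be any operator. Suppose that an $A$-valued $1$-form $\omega$ and an $A$-valued function $g$ satisfy $L^*\omega=g\,\omega$, and put $P=L-g\,\Id$. Then
\begin{equation}\label{eq:identity}
\omega\bigl(\mathcal H_L(\xi,\eta)\bigr)=-\,\dd\omega(P^2\xi,P^2\eta).
\end{equation}
\end{Lemma}

\begin{proof}
For ordinary vector fields $\xi,\eta$ we have
$$
\omega\bigl(\mathcal N_L(\xi,\eta)\bigr)=g^2\omega([\xi,\eta])+\omega([L\xi,L\eta])-g\,\omega([L\xi,\eta])-g\,\omega([\xi,L\eta]).
$$
Expand each term by the rule $\omega([\xi,\eta])=\xi(\omega(\eta))-\eta(\omega(\xi))-\dd\omega(\xi,\eta)$. The terms with $\dd\omega$ add up to $-\dd\omega(P\xi,P\eta)$. Those containing $h=\omega(\eta)$ add up to
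$$
g^2\xi(h)+(L\xi)(gh)-g\,(L\xi)(h)-g\,\xi(gh)=\dd g(P\xi)\,h,
$$
and those containing $\omega(\xi)$ are treated in the same way. Hence
$$
\omega\bigl(\mathcal N_L(\xi,\eta)\bigr)=-\dd\omega(P\xi,P\eta)+\dd g(P\xi)\,\omega(\eta)-\dd g(P\eta)\,\omega(\xi).
$$
By bilinearity this holds for all $\xi,\eta\in TU\otimes_\R A$. Applying $\omega$ to the definition of $\mathcal H_L$ gives $\omega(\mathcal H_L(\xi,\eta))=\omega(\mathcal N_L(P\xi,P\eta))$. Since $\omega\circ P=0$, formula \eqref{eq:identity} follows.
\end{proof}

Call $\K$-valued $1$-forms $\theta_1,\dots,\theta_r$ {\it independent} if they are linearly independent at each point; for $\K=\C$ we require this of all $2r$ forms $\theta_i,\bar\theta_i$. For a $2$-form $\beta$, we write $\beta\equiv0\bmod(\theta_1,\dots,\theta_r)$ if $\beta=\sum\alpha_i\wedge\theta_i$ for some $1$-forms $\alpha_i$. Equivalently, the restriction of $\beta$ to the common kernel of the $\theta_i$ in $TU\otimes\K$ is zero.

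\begin{Proposition}[Frobenius for $\K=\R$, Nirenberg \cite{Nirenberg} for $\K=\C$]\label{prop:frob}
If $\theta_1,\dots,\theta_r$ are independent and $\dd\theta_i\equiv0\bmod(\theta_1,\dots,\theta_r)$ for all $i$, then locally
$\Span(\theta_1,\dots,\theta_r)=\Span(\dd w_1,\dots,\dd w_r)$
for some smooth $\K$-valued functions $w_i$.
\end{Proposition}

If some $\theta_i$ are already differentials of functions, these functions can be included among the $w_i$, by exchanging basis elements. The Appendix recalls how the complex case follows from the Newlander--Nirenberg theorem. We also need the Poincar\'e lemma with two parameters.

\begin{Lemma}\label{lem:poincare}
If $\dd z_0,\dd z_1,\theta$ are independent and $\dd\theta\equiv0\bmod(\dd z_0,\dd z_1)$, then locally $\theta=\dd z+a\,\dd z_0+b\,\dd z_1$ for some smooth $\K$-valued functions $z,a,b$.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:frob}, $\theta=c\,\dd w+a'\dd z_0+b'\dd z_1$ with $\dd z_0,\dd z_1,\dd w$ independent. The assumption on $\dd\theta$ gives $\dd c\wedge\dd w\wedge\dd z_0\wedge\dd z_1=0$, that is, $\dd c\in\Span(\dd z_0,\dd z_1,\dd w)$. So $c$ is a function of $z_0,z_1,w$, smooth if $\K=\R$ and holomorphic if $\K=\C$. Take for $z$ its primitive with respect to $w$.
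\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sect:one}

We shrink the neighbourhood whenever necessary.

\subsection{Eigenforms}

Put $B=L-\lambda\,\Id$. Since $\lambda$ has a single Jordan block, of size $m$, the spaces $\Ker(B^*)^j\subset T^*U\otimes\K$ form a smooth bundle of rank $j$ for each $j\le m$. By an {\it eigenform} we mean an $A$-valued $1$-form
$$
\omega=\omega_0+t\,\omega_1+\dots+t^{m-1}\omega_{m-1}
$$
with pointwise linearly independent coefficients, such that $L^*\omega=g\,\omega$ for some $A$-valued function $g\equiv\lambda\bmod t$. We use three elementary facts.

\begin{itemize}
\item[(E1)] {\it There is an eigenform with $g=\lambda+t$.} Choose a section $\alpha$ of $\Ker(B^*)^m$ with $(B^*)^{m-1}\alpha\ne0$, and take the Jordan chain $\omega_k=(B^*)^{m-1-k}\alpha$.

\item[(E2)] {\it The coefficients of any eigenform are independent in the sense of Section \ref{sect:prelim}, and}
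$$
\Ker\omega_0\cap\dots\cap\Ker\omega_{j-1}=\Image B^j,\qquad j=1,\dots,m.
$$
Indeed, $B^*\omega_k$ is a combination of $\omega_0,\dots,\omega_{k-1}$. Hence $\omega_0,\dots,\omega_{j-1}$ is a basis of $\Ker(B^*)^j$, the annihilator of $\Image B^j$. For $\K=\C$, the forms $\bar\omega_k$ lie in the generalised eigenspace of $\bar\lambda\ne\lambda$.

\item[(E3)] {\it Eigenforms remain eigenforms under multiplication by an invertible $A$-valued function, and under a substitution $t\mapsto\varphi_1t+\varphi_2t^2+\cdots$ with functional coefficients, $\varphi_1\ne0$.} At each point both operations are linear bijections of $A$. The first leaves $g$ unchanged. The second is an algebra automorphism and replaces $g$ by its image.
\end{itemize}

As $L$ is Haantjes, Lemma \ref{lem:identity} shows that every eigenform satisfies
\begin{equation}\label{eq:key}
\dd\omega(P^2\xi,P^2\eta)=0,\qquad\text{where }P=L-g\,\Id\equiv B\bmod t.
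\end{equation}
We prove by induction on $k=0,\dots,m-1$ that {\it there is an eigenform whose coefficients $\omega_0,\dots,\omega_k$ are exact}. For $k=m-1$ this is Theorem \ref{thm:one}.

\subsection{The first coefficient}\label{subsec:first}

Take the eigenform from (E1), so that $g=\lambda+t$. At each point the characteristic polynomial of $L$ is $\chi(\mu)=(\mu-\lambda)^mq(\mu)$ with $q(\lambda)\ne0$. Since $t^m=0$ in $A$,
$$
\chi(g)=0,\qquad\chi'(g)=m\,q(\lambda)\,t^{m-1}.
$$
The Cayley--Hamilton theorem and Taylor's formula now give
$$
0=\chi(L)=\chi(g\,\Id+P)=m\,q(\lambda)\,t^{m-1}P+P^2Q,
$$
where $Q$ is a polynomial in $P$ with coefficients in $A$. Thus $t^{m-1}P\xi$ lies in the image of $P^2$, and \eqref{eq:key} yields, for all $\xi,\eta\in TU\otimes\K$,
$$
0=\dd\omega(t^{m-1}P\xi,P^2\eta)=t^{m-1}\,\dd\omega_0(B\xi,B^2\eta).
$$
So $\dd\omega_0(\Image B,\Image B^2)=0$. But $\Image B^2$ has codimension at most one in $\Image B$, and $\dd\omega_0$ is skew-symmetric. Therefore $\dd\omega_0$ vanishes on $\Image B=\Ker\omega_0$. By Proposition \ref{prop:frob}, $\omega_0=c\,\dd z_0$ with $c\ne0$, and the eigenform $\omega/c$ settles the case $k=0$.

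\subsection{The remaining coefficients}

Let $1\le k\le m-1$, and let $\omega$ be an eigenform with $\omega_j=\dd z_j$ for $j<k$. Then $\dd\omega\equiv t^k\dd\omega_k\bmod t^{k+1}$, and the coefficient of $t^k$ in \eqref{eq:key} reads $\dd\omega_k(B^2\xi,B^2\eta)=0$. By (E2), this means that
$$
\dd\omega_k\equiv0\bmod(\omega_0,\omega_1).
$$
It follows that, for suitable functions $z_k,a,b$,
$$
\omega_k=\dd z_k+a\,\dd z_0+b\,\dd z_1.
$$
For $k\ge2$ this is Lemma \ref{lem:poincare}. For $k=1$ it is Proposition \ref{prop:frob} applied to $\dd z_0,\omega_1$, which gives $\omega_1=a\,\dd z_0+(1+b)\,\dd z_1$ with $1+b\ne0$.

The two operations in (E3) remove the two unwanted terms. Put $s=t+b\,t^k$; in both cases the coefficient of $t$ in $s$ is non-zero. For $2\le j\le k$ we have $s^j\equiv t^j\bmod t^{k+1}$, so
$$
\omega\equiv(1+a\,t^k)\,\bigl(\dd z_0+s\,\dd z_1+\dots+s^k\dd z_k\bigr)\bmod t^{k+1}.
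$$
Divide $\omega$ by $1+a\,t^k$ and apply the substitution inverse to $t\mapsto s$. The result is an eigenform congruent to $\dd z_0+t\,\dd z_1+\dots+t^k\dd z_k$ modulo $t^{k+1}$. This completes the induction and the proof of Theorem \ref{thm:one}.\qed

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sect:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Near an algebraically generic point $\mathsf p$ the number of distinct eigenvalues is constant. By continuity of roots, each eigenvalue of $L(\mathsf p)$ therefore extends to a continuous eigenvalue $\lambda$ of constant multiplicity $m$, which is everywhere real or nowhere real. It is smooth, being a simple root of $\chi^{(m-1)}$.

Apply Theorem \ref{thm:one} to every real eigenvalue and to one eigenvalue from every conjugate pair. By (E2), the differentials of the resulting functions, together with the conjugates of the complex ones, give bases of all the generalised eigenspaces of $L^*$. Hence the real functions $z_k$, together with the real and imaginary parts of the complex ones, form a coordinate system. List each group in the order $z_{m-1},\dots,z_0$, writing $\operatorname{Re}z_k,\operatorname{Im}z_k$ in place of a complex $z_k$. Relations \eqref{eq:rows} then say exactly that $L$ is block diagonal with real or complex Toeplitz blocks.

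Conversely, suppose that $L$ has this form. For each block, label its coordinates as above. The form $\omega=\sum t^k\dd z_k$ is closed and satisfies $L^*\omega=g\,\omega$ with $g=\sum g_kt^k$. By Lemma \ref{lem:identity}, $\dd z_k\circ\mathcal H_L=0$ for all $k$. Thus the differential of every coordinate annihilates $\mathcal H_L$, and $\mathcal H_L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the coordinates just constructed, let $M$ be the constant matrix $L(\mathsf p)$. Toeplitz blocks of the same size and type commute, so $L(x)$ commutes with $M$ for every $x$. Since $M$ is $\gl$-regular, its centraliser has the basis $\Id,M,\dots,M^{n-1}$. Hence $L(x)=\sum f_i(x)M^i$. The $f_i$ depend linearly on the entries of $L$, so they are smooth.
\end{proof}

\section{Appendix: the complex Frobenius theorem}

For completeness we recall the standard derivation of Proposition \ref{prop:frob} for $\K=\C$. The real and imaginary parts of the $\theta_i$ satisfy the hypothesis of the real Frobenius theorem. So there are real coordinates $(x^1,\dots,x^{2r},y^1,\dots,y^{n-2r})$ in which the $\theta_i$ are combinations of the $\dd x^j$. After renumbering the $x^j$ and changing the basis of $\Span(\theta_1,\dots,\theta_r)$, we may assume that
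$$
\theta_i=\dd x^i+\sum_{j=1}^rh_{ij}\,\dd x^{r+j}.
$$
Each vector $\partial_{y^l}$ is annihilated by all the $\theta_i$, so the form $\dd\theta_i(\partial_{y^l},\cdot)=\sum_j(\partial_{y^l}h_{ij})\,\dd x^{r+j}$ is a combination of $\theta_1,\dots,\theta_r$. It does not involve $\dd x^1,\dots,\dd x^r$, so it is zero. The $\theta_i$ are therefore forms on an open subset of $\R^{2r}$, where they span the $(1,0)$-forms of an almost complex structure. The condition $\dd\theta_i\equiv0\bmod(\theta_1,\dots,\theta_r)$ is the formal integrability of this structure. By the Newlander--Nirenberg theorem \cite{NN}, a smooth formally integrable almost complex structure has local holomorphic coordinates, and these are the required $w_1,\dots,w_r$.

\end{document}
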